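\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Zero-free sectors for polynomials \\ supported on the bases of a matroid}
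\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study whether there is a constant $\alpha>0$ such that the bases $B$ of every matroid can be given weights $c_B>0$ with
$$ \sum_B c_B \prod_{i \in B} z_i \neq 0 \qquad \text{whenever } |\arg z_i| < \frac{\alpha\pi}{2} \text{ for all } i. $$
For $\alpha=1$ this is the weak half-plane property, which Br\"and\'en showed to fail for the Fano matroid.

We prove that it fails for every $\alpha>0$. There are explicit binary matroids on $n$ elements for which every choice of positive weights has $\alpha = O(1/\sqrt{\log n})$, and every choice of nonzero complex weights has $\alpha = O((\log n)^{-1/4})$. The matroids representable over a field admit a common sector if and only if the field has characteristic zero. These results follow from a sharp linear inequality for the connectivity function of the support of a sector-stable polynomial. We also show that when all weights equal $1$, the widest sector common to all matroids of rank $r$ has $\alpha = \Theta(1/\sqrt r)$.
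\end{abstract}

\section{Introduction}

A weighted family of sets $\cB \subset 2^{[n]}$ is encoded by its generating polynomial $g(z) = \sum_{B \in \cB} c_B z^B$, where $z^B = \prod_{i \in B} z_i$. If all $c_B$ are nonzero, we call $\cB$ the {\em support} of $g$. Much can be deduced about the family from a region of $\C^n$ in which $g$ does not vanish: negative dependence \cite{BBL09}, central limit theorems \cite{MS19}, and algorithms for counting and sampling \cite{Barvinok16,AASV21}. It is therefore useful to know which families can be weighted so that such a region exists. For homogeneous polynomials, the natural regions are products of sectors.

\begin{definition}
For $0<\alpha\leq 1$, let $\Gamma_\alpha = \{ z \in \C \setminus\{0\}: |\arg z| < \alpha\pi/2 \}$. A polynomial $g \in \C[z_1,\ldots,z_n]$ is {\em $\alpha$-sector-stable} if it has no zero in $\Gamma_\alpha^n$. It is {\em stable} if this holds with $\alpha=1$.
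\end{definition}

Choe, Oxley, Sokal and Wagner \cite{COSW04} proved that the support of a homogeneous multiaffine stable polynomial is the set of bases of a matroid. They asked whether every matroid arises in this way, and called this the {\em weak half-plane property}. Every matroid representable over $\C$ has the property. Br\"and\'en \cite{Branden07} showed that the Fano matroid does not.

Two relaxations of stability have since been developed. The first is log-concavity, and it does capture all matroids \cite{AOV21,BH20}. However, it is a condition on positive real points only. The second is sector-stability, introduced by Alimohammadi, Anari, Shiragur and Vuong \cite{AASV21}, which keeps a complex zero-free region but allows it to be narrower. They showed that any constant $\alpha>0$ suffices for rapid mixing of natural random walks. They also extended the theorem of \cite{COSW04}: the Newton polytope of a homogeneous multiaffine $\alpha$-sector-stable polynomial has edges of $\ell_1$-length $O(1/\alpha)$. Among the polytopes spanned by sets of equal size, matroid polytopes are exactly those with the shortest possible edges. So the first case of a converse is the sector version of the question in \cite{COSW04}:

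\medskip
{\em Is there a constant $\alpha>0$ such that every matroid is the support of an $\alpha$-sector-stable polynomial?}
\medskip

We have not seen either answer conjectured in print. The obstructions in \cite{Branden07,BG10} are specific to the half-plane. They rest on identities between coefficients, the simplest being that a polynomial $a z_1z_3 + b z_1z_4 + c z_2z_3 + d z_2z_4$ with positive coefficients is stable only if $ad=bc$. No such identity survives in a narrow sector. Indeed, {\em every} homogeneous polynomial of degree $r$ with positive coefficients is $\frac1r$-sector-stable, because each of its monomials has positive real part on $\Gamma_{1/r}^n$. In particular, no single matroid can give a negative answer.

\subsection{Our results}

We answer the question in the negative.

\begin{definition}
For a matroid $M$, let $\alpha(M)$ be the supremum of all $\alpha \in (0,1]$ such that the set of bases of $M$ is the support of an $\alpha$-sector-stable polynomial with positive coefficients. Define $\alpha_\C(M) \geq \alpha(M)$ in the same way, with complex coefficients allowed.
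\end{definition}

\paragraph{Matroids without a wide sector.}

Let $M_m$ be the binary matroid of the Reed--Muller code of degree $m$ in $2m+1$ variables. It has $n = 2^{2m+1}$ elements and rank $n/2$.

\begin{theorem}
\label{thm:binary}
For every $m \geq 1$,
$$ \alpha(M_m) \leq \frac{2}{\sqrt{\pi m}} = O\left(\frac{1}{\sqrt{\log n}}\right) \qquad \text{and} \qquad \alpha_\C(M_m) \leq \left(\frac{2}{\sqrt{\pi m}}\right)^{1/2}. $$
\end{theorem}

For these matroids one cannot even keep the zeros away from the single point $(1,\ldots,1)$, once the marginals are fixed.

\begin{theorem}
\label{thm:local}
Let $m \geq 256$. Consider any probability distribution on the bases of $M_m$ in which each element appears with probability $1/2$. Then its generating polynomial has a zero $z$ with $\max_i |z_i - 1| < 4 m^{-1/4}$.
\end{theorem}

The same phenomenon occurs in every positive characteristic, and never in characteristic zero.

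\begin{theorem}
\label{thm:fields}
Let $\F$ be a field. If $\F$ has characteristic $0$, then $\alpha(M)=1$ for every matroid $M$ representable over $\F$. If $\F$ has characteristic $p>0$, then for every $d \geq 2$ there is a matroid $M$ on $p^d$ elements, representable over $\F$, with
$$ \alpha(M) \leq \frac{30}{\sqrt d} \qquad \text{and} \qquad \alpha_\C(M) \leq \left(\frac{30}{\sqrt d}\right)^{1/2}. $$
\end{theorem}

It follows that a zero-free sector of any fixed width is a strong structural restriction.

\begin{corollary}
\label{cor:growth}
For every $\alpha>0$ and $\ell \geq 2$ there is a constant $c$ with the following property. Every simple matroid $M$ of rank $r$ with $\alpha_\C(M) \geq \alpha$ and no $U_{2,\ell}$-minor has at most $c r^2$ elements.
\end{corollary}

\paragraph{An inequality for supports.}

For a nonempty family $\cB \subset 2^{[n]}$ and $S \subset [n]$, define
$$ \lambda_\cB(S) = \max_{B \in \cB} |B \cap S| - \min_{B \in \cB} |B \cap S|. $$
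If $\cB$ is the set of bases of a matroid with rank function $\rho$, this is the connectivity function $\rho(S) + \rho([n] \setminus S) - \rho([n])$. We say that a random set $H \subset [n]$ is {\em pairwise independent with density $\eta$} if the events $\{i \in H\}$ are pairwise independent and each has probability $\eta$.

\begin{theorem}
\label{thm:inequality}
Let $g$ be a homogeneous multiaffine $\alpha$-sector-stable polynomial with support $\cB$. Let $x \in \conv\{1_B: B \in \cB\}$, and let $H$ be pairwise independent with density $\eta$. Then
\begin{equation}
\label{eq:main}
\eta(1-\eta) \sum_{i=1}^n x_i(1-x_i) \leq K \cdot \E[\lambda_\cB(H)],
\end{equation}
where $K = \frac{1}{4\alpha}$ if the coefficients of $g$ are positive, and $K = \frac{1}{4 \sin^2(\alpha\pi/2)}$ in general. In particular, for positive coefficients and $\eta = 1/2$,
\begin{equation}
\label{eq:maxcut}
\E[\lambda_\cB(H)] \geq \frac{\alpha}{2} \max_{A \subset [n]} \lambda_\cB(A).
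\end{equation}
\end{theorem}

Inequality \eqref{eq:maxcut} does not involve the coefficients of $g$, and it is tight whenever $1/\alpha$ is an integer (Appendix~\ref{sec:sharp}). The idea of the proof is as follows. After rescaling the variables, $g$ defines a random set $B \in \cB$ with marginals close to $x$. The marginals alone determine the average of $\Var|B \cap H|$ over $H$. On the other hand, a zero-free sector bounds $\Var |B \cap H|$ by a constant times the {\em range} of $|B \cap H|$, rather than by the square of the range.

\paragraph{The basis generating polynomial.}

If all weights are required to be $1$, we can determine the order of the optimal sector. Let $g_M(z) = \sum_B z^B$, where the sum is over the bases of $M$.

\begin{theorem}
\label{thm:uniform}
For every matroid $M$ of rank $r \geq 1$, the polynomial $g_M$ is $\frac{2\sqrt2}{\pi\sqrt r}$-sector-stable. For every even $r \geq 4$, there is a matroid $M$ of rank $r$ such that $g_M$ is not $\alpha$-sector-stable for any $\alpha > 12/\sqrt r$.
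\end{theorem}

The matroids in the second statement are representable over $\R$, so they have $\alpha(M)=1$. Reweighting can thus widen the sector a great deal, and bad examples for $g_M$ do not answer the question above. We do not determine the exact order for arbitrary weights: a gap remains between Theorem~\ref{thm:binary} and the lower bound $\alpha(M) = \Omega(1/\sqrt r)$.

\subsection{Other related work}

The closest earlier results are those of Br\"and\'en \cite{Branden07} and of Br\"and\'en and Gonz\'alez D'Le\'on \cite{BG10}. The latter paper proves that a binary matroid has the weak half-plane property if and only if it is regular, and that no projective geometry of rank at least $3$ over a finite field has it.

The small connectivity of affine hyperplanes in the matroids $M_m$ was observed by Chekuri, Ueltzen and Vondr\'ak \cite{CUV26}, in their work on non-adaptive submodular maximization. Lemma~\ref{lem:binary} is their calculation. Lemma~\ref{lem:prime} is their argument for low-degree polynomials, carried out over $\F_p$.

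For $\alpha=1$, our variance bound reduces to the classical fact that a real-rooted probability generating polynomial belongs to a sum of independent Bernoulli variables. For $\alpha<1$ we use a reflection argument for $\log|P|$, where $P$ is a polynomial with nonnegative coefficients. Arguments of this kind appear in work of Michelen and Sahasrabudhe \cite{MS19} on central limit theorems, and of Eremenko and Fryntov \cite{EF16} on Obrechkoff's inequality. Rescaling the variables to match prescribed marginals is a standard step in the study of maximum-entropy distributions \cite{SV14,AOV21}.

\section{Sector-stability and connectivity}

In this section we prove Theorem~\ref{thm:inequality}. We use Hurwitz's theorem in the following form: a coefficientwise limit of $\alpha$-sector-stable polynomials of bounded degree is either $\alpha$-sector-stable or identically zero.

\subsection{Polynomials in one variable}

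\begin{lemma}
\label{lem:variance}
Let $0 < \alpha \leq 1$. Let $Y$ be a random variable with values in the nonnegative integers, whose least and greatest possible values are $a < b < \infty$. Suppose that $P(t) = \E[t^Y]$ has no zero $t \neq 0$ with $|\arg t| < \alpha\pi$. Then
$$ \Var Y \leq \frac{(\E Y - a)(b - \E Y)}{\alpha (b-a)} \leq \frac{b-a}{4\alpha}. $$
\end{lemma}

\begin{proof}
Let $u(x,y) = \log|P(e^{x+iy})|$. This function is subharmonic in the plane and harmonic in the strip $D = \{x+iy: |y| < \alpha\pi\}$. Since $P$ has nonnegative coefficients, $u(x,y) \leq u(x,0)$. The function
$$ h(w) = \frac{e^w P'(e^w)}{P(e^w)} $$
is holomorphic in $D$ and satisfies $\Im h = -\partial_y u$. Also $h(0) = \E Y$ and $h'(0) = \Var Y > 0$.

We first show that $\Im h \geq 0$ in the upper half of $D$. Fix $c \in (0,\alpha\pi)$, and for $0 \leq y \leq c$ let
$$ \phi(x,y) = u(x,c+y) - u(x,c-y). $$
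The first term is subharmonic and the second is harmonic, so $\phi$ is subharmonic. On the two boundary lines we have $\phi(x,0)=0$ and $\phi(x,c) = u(x,2c) - u(x,0) \leq 0$. As $x \to +\infty$,
$$ u(x,y) = bx + \log \IP(Y=b) + o(1) $$
uniformly in $y$, and the same holds with $a$ in place of $b$ as $x \to -\infty$. Hence $\phi \to 0$ at both ends of the strip, and the maximum principle gives $\phi \leq 0$. Differentiating at $y=0$ yields $\partial_y u(x,c) \leq 0$, as required.

Since $h$ is not constant, the open mapping theorem gives $\Im h>0$ in the upper half of $D$. By conjugation, $\Im h<0$ in the lower half. For real $w$, the number $h(w)$ is the mean of $Y$ after tilting by $e^{wY}$, so it lies in $(a,b)$. Therefore $(h-a)/(b-h)$ never takes a value in $(-\infty,0]$, and the principal logarithm
$$ \psi(w) = \log \frac{h(w)-a}{b-h(w)} $$
maps $D$ holomorphically into the strip $\{|\Im| < \pi\}$, with $\psi(0)$ real.

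Recall that $\tanh$ maps the strip $\{|\Im| < \pi/4\}$ conformally onto the unit disc. Thus
$$ \zeta \longmapsto \tanh \frac{\psi(4\alpha \operatorname{artanh} \zeta) - \psi(0)}{4} $$
maps the unit disc into itself and fixes $0$. By the Schwarz lemma, $\alpha |\psi'(0)| \leq 1$. It remains to note that
\[ \psi'(0) = \frac{(b-a)\Var Y}{(\E Y-a)(b-\E Y)}. \qedhere \]
\end{proof}

Without positivity, we estimate each zero separately.

\begin{lemma}
\label{lem:roots}
Let $P$ be a complex polynomial with $P(1) \neq 0$, and let $L$ be the number of its nonzero roots, counted with multiplicity. Put $v = \frac{d^2}{d\tau^2} \log P(e^\tau) \big|_{\tau=0}$.
\begin{enumerate}
\item If $0 < \alpha \leq 1$ and $P$ has no zero $t \neq 0$ with $|\arg t| < \alpha\pi$, then $|v| \leq \frac{L}{4\sin^2(\alpha\pi/2)}$.
\item If $0 < \delta \leq 1$ and $P$ has no zero with $|t-1|<\delta$, then $|v| \leq \frac{2L}{\delta^2}$.
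\end{enumerate}
\end{lemma}

\begin{proof}
Factoring $P$ gives $v = -\sum_\zeta \zeta/(1-\zeta)^2$, where the sum is over the nonzero roots. In the first case, write $\zeta = e^{s+i\theta}$ with $\alpha\pi \leq |\theta| \leq \pi$. Then
$$ \frac{|\zeta|}{|1-\zeta|^2} = \frac{1}{2\cosh s - 2\cos\theta} \leq \frac{1}{2 - 2\cos(\alpha\pi)} = \frac{1}{4\sin^2(\alpha\pi/2)}. $$
In the second case, let $s = |1-\zeta| \geq \delta$. Then $|\zeta|/|1-\zeta|^2 \leq (1+s)/s^2 \leq 2/\delta^2$.
\end{proof}

\subsection{Matching the marginals}

For the rest of this section, $g = \sum_{B \in \cB} c_B z^B$ is as in Theorem~\ref{thm:inequality}, and $r$ is its degree. For $w \in \R^n$ write $e^w = (e^{w_1},\ldots,e^{w_n})$. Since $g(e^w) \neq 0$, we can define
$$ \xi_i(w) = \frac{\partial}{\partial w_i} \log g(e^w), \qquad \Sigma_{ij}(w) = \frac{\partial^2}{\partial w_i \partial w_j} \log g(e^w). $$
These quantities do not depend on the branch of the logarithm. If the coefficients are positive, they are the mean and the covariance matrix of $1_B$, where $B$ is drawn with probability proportional to $c_B e^{\langle w, 1_B\rangle}$. In all cases,
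\begin{equation}
\label{eq:hessian}
\Sigma_{ii} = \xi_i(1-\xi_i) \qquad \text{and} \qquad \sum_{i,j} \Sigma_{ij} = 0.
\end{equation}
The first identity holds because $g$ is multiaffine. The second holds because $\sum_i \xi_i = r$ is constant, by homogeneity.

\begin{lemma}
\label{lem:field}
For every $x \in \conv\{1_B: B \in \cB\}$ and $\delta>0$, there is a $w \in \R^n$ such that $|\Re \xi_i(w) - x_i| \leq \delta$ for all $i$.
\end{lemma}

\begin{proof}
Let $\mu(w) = \max_{B \in \cB} |c_B| e^{\langle w,1_B\rangle}$. We claim that $|g(e^w)|/\mu(w)$ is bounded away from $0$ on $\R^n$. Suppose instead that it tends to $0$ along some sequence of points $w$. Each of the polynomials
$$ z \longmapsto g(e^{w_1}z_1,\ldots,e^{w_n}z_n)/\mu(w) $$
is $\alpha$-sector-stable, and its largest coefficient has modulus $1$. A subsequence therefore converges to a nonzero polynomial that vanishes at $(1,\ldots,1)$. This contradicts Hurwitz's theorem.

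Since $\max_B \langle w,1_B\rangle \geq \langle w,x\rangle$, the claim shows that the smooth function
$$ G(w) = \log|g(e^w)| - \langle w,x\rangle $$
is bounded below on $\R^n$. Its gradient is $\Re \xi(w) - x$. For $\epsilon>0$, let $w$ minimize $G(w) + \epsilon\|w\|_2^2$. Then $\epsilon \|w\|_2^2 \leq G(0) - \inf G$ and $\nabla G(w) = -2\epsilon w$. Hence
$$ \|\nabla G(w)\|_2 \leq 2\sqrt{\epsilon\,(G(0) - \inf G)}, $$
which is at most $\delta$ when $\epsilon$ is small enough.
\end{proof}

\subsection{Averaging over a pairwise independent set}

\begin{lemma}
\label{lem:cut}
For every $w \in \R^n$ and $S \subset [n]$, we have $|1_S^T \Sigma(w) 1_S| \leq K \lambda_\cB(S)$, with $K$ as in Theorem~\ref{thm:inequality}.
\end{lemma}

\begin{proof}
Let $P(t)$ be obtained from $g$ by setting $z_i = t e^{w_i}$ for $i \in S$ and $z_i = e^{w_i}$ for $i \notin S$.Suppose $t \neq 0$ and $|\arg t| < \alpha\pi$. By homogeneity, $P(t)$ equals $(t^{1/2})^r$ times the value of $g$ at the point with coordinates $t^{1/2}e^{w_i}$ for $i \in S$ and $t^{-1/2}e^{w_i}$ for $i \notin S$. This point lies in $\Gamma_\alpha^n$, so $P(t) \neq 0$.

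All exponents of $P$ lie between $\min_B |B \cap S|$ and $\max_B |B \cap S|$. So $P$ has at most $\lambda_\cB(S)$ nonzero roots. Moreover,
$$ 1_S^T \Sigma(w) 1_S = \frac{d^2}{d\tau^2} \log P(e^\tau) \Big|_{\tau=0}. $$
The general case now follows from the first part of Lemma~\ref{lem:roots}.

If the coefficients are positive, then $P(t)/P(1)$ is the probability generating polynomial of $Y = |B \cap S|$, and $1_S^T \Sigma(w) 1_S = \Var Y$. Either $Y$ is constant, or Lemma~\ref{lem:variance} applies with $b-a = \lambda_\cB(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inequality}]
By pairwise independence and \eqref{eq:hessian}, for every $w$ we have
\begin{equation}
\label{eq:trace}
\E[1_H^T \Sigma 1_H] = \eta^2 \sum_{i,j} \Sigma_{ij} + (\eta - \eta^2) \sum_i \Sigma_{ii} = \eta(1-\eta) \sum_i \xi_i(1-\xi_i).
\end{equation}
For any complex number $\xi$,
$$ \Re\big(\xi(1-\xi)\big) = (\Re\xi)(1-\Re\xi) + (\Im\xi)^2 \geq (\Re\xi)(1-\Re\xi). $$
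Taking real parts in \eqref{eq:trace} and applying Lemma~\ref{lem:cut}, we get
$$ \eta(1-\eta) \sum_i (\Re\xi_i)(1-\Re\xi_i) \leq K \cdot \E[\lambda_\cB(H)]. $$
Choose $w$ by Lemma~\ref{lem:field} and let $\delta \to 0$. This proves \eqref{eq:main}.

For \eqref{eq:maxcut}, fix $A \subset [n]$ and choose $B, B' \in \cB$ with $|B \cap A| - |B' \cap A| = \lambda_\cB(A)$. Since $|B|=|B'|$, the symmetric difference of $B$ and $B'$ has at least $2\lambda_\cB(A)$ elements. So $x = \frac12(1_B + 1_{B'})$ satisfies $\sum_i x_i(1-x_i) \geq \lambda_\cB(A)/2$. Substituting this into \eqref{eq:main} with $\eta=1/2$ and $K = 1/(4\alpha)$ gives the claim.
\end{proof}

\section{Matroids without a wide sector}

Let $p$ be a prime, $V = \F_p^d$ and $n = p^d$. Let $\cP_s$ be the space of functions $V \to \F_p$ given by polynomials of total degree at most $s$. It has a basis consisting of the monomials of degree at most $s$ in which every exponent is at most $p-1$. Let $R(p,d,s)$ be the matroid on $V$ represented by the matrix whose rows are the evaluation vectors of these monomials. Its rank function is
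$$ \rho(S) = \dim \{ f|_S : f \in \cP_s\}, $$
and we write $\lambda$ for its connectivity function. We will use two facts.

\begin{itemize}
\item Translations of $V$ preserve $\cP_s$, so they form a transitive group of automorphisms of the matroid. A uniformly random basis therefore contains each element with probability $\beta = \dim\cP_s/n$. Thus $(\beta,\ldots,\beta)$ lies in the base polytope.
\item Fix $T \subset \F_p$, and choose $a \in V$ and $b \in \F_p$ uniformly and independently. The set
$$ H_{a,b} = \{ v \in V: a \cdot v + b \in T\} $$
is pairwise independent with density $|T|/p$. This is because $(a \cdot v + b,\, a \cdot v' + b)$ is uniform on $\F_p^2$ whenever $v \neq v'$.
\end{itemize}

\subsection{Binary matroids}

We have $M_m = R(2,2m+1,m)$. Its rank is $\sum_{i \leq m} \binom{2m+1}{i} = 4^m = n/2$, so $\beta=1/2$. We take $T = \{0\}$, so that $H_{a,b}$ has density $1/2$.

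\begin{lemma}[\cite{CUV26}]
\label{lem:binary}
In $M_m$, every set $H_{a,b}$ satisfies $\lambda(H_{a,b}) \leq \binom{2m}{m} \leq \frac{n}{2\sqrt{\pi m}}$.
\end{lemma}

\begin{proof}
If $a=0$, the set is $\emptyset$ or $V$, and its connectivity is $0$. Otherwise both $H_{a,b}$ and its complement are affine copies of $\F_2^{2m}$. On each of them, $\cP_m$ restricts onto the space of all polynomial functions of degree at most $m$. So each has rank
$$ \sum_{i \leq m} \binom{2m}{i} = \frac12\left(4^m + \binom{2m}{m}\right). $$
Adding the two ranks and subtracting $4^m$ gives $\binom{2m}{m}$. Finally, $\binom{2m}{m} \leq 4^m/\sqrt{\pi m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Let $g$ be $\alpha$-sector-stable and supported on the bases of $M_m$. Apply \eqref{eq:main} with $x = (\frac12,\ldots,\frac12)$ and $H = H_{a,b}$. By Lemma~\ref{lem:binary},
$$ \frac{n}{16} \leq K \cdot \frac{n}{2\sqrt{\pi m}}, \qquad \text{that is,} \qquad \frac{1}{4K} \leq \frac{2}{\sqrt{\pi m}}. $$
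For positive coefficients, $\frac{1}{4K} = \alpha$. For complex coefficients, $\frac{1}{4K} = \sin^2(\alpha\pi/2) \geq \alpha^2$.
\end{proof}

The proof applies equally when the support of $g$ is only a subfamily of the bases, as long as its convex hull contains $(\frac12,\ldots,\frac12)$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $B$ be the random basis. Its covariance matrix satisfies \eqref{eq:hessian} with $\xi_i = 1/2$. So \eqref{eq:trace} shows that the average of $\Var|B \cap H_{a,b}|$ over $(a,b)$ is $n/16$. Fix $H = H_{a,b}$ with $\Var|B \cap H| \geq n/16$.

Let $P(t) = \E[t^{|B \cap H|}]$ and $\delta = 4m^{-1/4} \leq 1$. The polynomial $P$ has at most $\lambda(H)$ nonzero roots. If none of them satisfied $|t-1|<\delta$, then Lemmas~\ref{lem:roots} and \ref{lem:binary} would give
$$ \frac{n}{16} \leq \frac{2}{\delta^2} \cdot \frac{n}{2\sqrt{\pi m}} = \frac{n}{16\sqrt\pi}, $$
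which is false. So $P$ has a root $t$ with $|t-1|<\delta$. Set $z_i = t$ for $i \in H$ and $z_i=1$ otherwise.
\end{proof}

\subsection{Every positive characteristic}

\begin{lemma}
\label{lem:prime}
Let $s \geq p-1$. In $R(p,d,s)$, every set $H = H_{a,b}$ satisfies
$$ \lambda(H) \leq \dim\cP_s - \dim\cP_{s-p+1}. $$
\end{lemma}

\begin{proof}
For $S \subset V$, let $W_S$ be the space of functions in $\cP_s$ that vanish outside $S$. This is the kernel of restriction to $V \setminus S$, so $\rho(V \setminus S) = \dim\cP_s - \dim W_S$. Therefore
$$ \lambda(H) = \dim\cP_s - \dim W_H - \dim W_{V \setminus H}. $$
Every function $\F_p \to \F_p$ is a polynomial of degree at most $p-1$, and hence $1_H \in \cP_{p-1}$. The linear map $f \mapsto (1_H f,\, (1-1_H) f)$ thus sends $\cP_{s-p+1}$ into $W_H \oplus W_{V \setminus H}$. It is injective, since its two components add up to $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
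Suppose first that $\F$ has characteristic $0$. The entries of a representation of $M$ generate a field that embeds in $\C$. So $M$ is represented by vectors $v_1,\ldots,v_n$ that span $\C^r$. As in \cite{COSW04}, the Cauchy--Binet formula gives
$$ \det\Big(\sum_i z_i v_i v_i^*\Big) = \sum_B |\det(v_i: i \in B)|^2 z^B, $$
and the support of this polynomial is the set of bases. If $\Re z_i>0$ for all $i$, the matrix has a positive definite Hermitian part, so it is invertible. Hence $\alpha(M)=1$.

Now let $\F$ have characteristic $p$. Take $M = R(p,d,s)$ with $s = \lfloor d(p-1)/2 \rfloor \geq p-1$. This matroid is representable over $\F_p \subset \F$. Let $Z$ be a sum of $d$ independent uniform elements of $\{0,\ldots,p-1\}$. Counting monomials gives $\dim\cP_j = n \cdot \IP(Z \leq j)$.

The distribution of $Z$ is symmetric about $d(p-1)/2$, and each of its atoms has probability at most $1/p$. Hence $\frac12 \leq \beta \leq \frac12 + \frac{1}{2p} \leq \frac34$, and so $\beta(1-\beta) \geq \frac{3}{16}$.

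Each summand of $Z$ has variance $\sigma^2 = (p^2-1)/12$ and differs from its mean by at most $(p-1)/2 \leq \sqrt3\,\sigma$. By the Berry--Esseen theorem, the distribution function of $Z$ is within $\sqrt{3/d}$ of that of a Gaussian with the same mean and variance. Lemma~\ref{lem:prime} now gives
$$ \frac{\lambda(H_{a,b})}{n} \leq \IP(s-p+1 < Z \leq s) \leq \frac{p-1}{\sigma\sqrt{2\pi d}} + 2\sqrt{\frac3d} \leq \frac{5}{\sqrt d}. $$

Choose $|T| = \lfloor p/2 \rfloor$, so that $\eta(1-\eta) \geq \frac29$. Then \eqref{eq:main} with $x = (\beta,\ldots,\beta)$ yields $\frac{n}{24} \leq K \cdot \frac{5n}{\sqrt d}$. Equivalently, $\frac{1}{4K} \leq \frac{30}{\sqrt d}$. Both bounds follow as in the proof of Theorem~\ref{thm:binary}.
\end{proof}

\subsection{A quadratic growth rate}

We use the following consequence of the growth rate theorem of Geelen, Kung and Whittle.

\begin{theorem}[\cite{GKW09}]
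\label{thm:GKW}
Let $\mathcal M$ be a minor-closed class of matroids that does not contain all simple matroids of rank $2$. Then either $\mathcal M$ contains all $\F_q$-representable matroids for some prime power $q$, or there is a constant $c$ such that every simple matroid of rank $r$ in $\mathcal M$ has at most $cr^2$ elements.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
We first check that $\alpha_\C$ does not decrease under taking minors. Let $g$ be supported on the bases of $M$, and write $g = g_0 + z_e g_1$, where $g_0$ and $g_1$ do not involve $z_e$. Then $g_0$ is the limit of $g$ as $z_e \to 0$ along the positive reals, and $g_1$ is the limit of $g/z_e$ as $z_e \to +\infty$. By Hurwitz's theorem, each of them is either zero or stable on every sector on which $g$ is.

If $e$ is not a coloop, then $g_0$ is supported on the bases of $M \setminus e$. If $e$ is not a loop, then $g_1$ is supported on the bases of $M/e$. For a loop or a coloop we have $M \setminus e = M/e$, so these two cases cover all single-element minors.

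Thus the matroids with $\alpha_\C(M) \geq \alpha$ and no $U_{2,\ell}$-minor form a minor-closed class. By Theorem~\ref{thm:fields}, for every prime power $q$ this class omits some $\F_q$-representable matroid. Theorem~\ref{thm:GKW} completes the proof.
\end{proof}

\section{The basis generating polynomial}

Here we prove the two halves of Theorem~\ref{thm:uniform}.

\subsection{A sector for every matroid}

We use the following theorem of Anari, Oveis Gharan and Vinzant.

\begin{theorem}[\cite{AOV21}]
\label{thm:logconcave}
For every matroid $M$, the function $\log g_M$ is concave on the positive orthant.
\end{theorem}

Let $\alpha = \frac{2\sqrt2}{\pi\sqrt r}$ and $z \in \Gamma_\alpha^n$. Write $z_j = y_j e^{i\phi_j}$ with $y_j>0$ and $|\phi_j| < \sqrt{2/r}$. Let $X = 1_B$, where the basis $B$ is drawn with probability proportional to $y^B$, and let $x = \E X$. Direct differentiation gives
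$$ y_j y_k \, \partial_j \partial_k \log g_M(y) = \Cov(X_j,X_k) - \delta_{jk} x_j. $$
By Theorem~\ref{thm:logconcave}, this matrix is negative semidefinite. Since $\sum_j x_j = r$, the random variable $\Phi = \langle \phi, X\rangle$ satisfies
$$ \Var\Phi \leq \sum_j x_j \phi_j^2 < 2. $$
Consequently,
$$ \frac{|g_M(z)|}{g_M(y)} = \left|\E\, e^{i(\Phi - \E\Phi)}\right| \geq \E \cos(\Phi - \E\Phi) \geq 1 - \frac{\Var\Phi}{2} > 0. $$

\subsection{A matching upper bound}

Let $r = 2m \geq 4$ and $k = \lfloor \sqrt{m/2} \rfloor \geq 1$. Take two disjoint sets $S$ and $S'$ of size $2m$. Let $M$ be the truncation to rank $2m$ of the direct sum of the uniform matroids of rank $m+k$ on $S$ and on $S'$. This matroid is representable over $\R$. Its bases are the sets $B$ of size $2m$ with $m-k \leq |B \cap S| \leq m+k$.

For a uniformly random basis, the probability that $|B \cap S| = m+j$ is proportional to $\binom{2m}{m+j}^2$, for $|j| \leq k$. For such $j$,
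$$ 1 \geq \frac{\binom{2m}{m+j}}{\binom{2m}{m}} = \prod_{i=1}^{|j|} \left(1 - \frac{2i-1}{m+i}\right) \geq 1 - \frac{j^2}{m} \geq \frac12. $$
So each of the $2k+1$ values has probability at least $\frac{1}{4(2k+1)}$. The mean is $m$ by symmetry, and therefore $\Var|B \cap S| \geq k(k+1)/12$.

If $g_M$ is $\alpha$-sector-stable, Lemma~\ref{lem:cut} with $w=0$ gives $\frac{k(k+1)}{12} \leq \frac{2k}{4\alpha}$. Hence $\alpha \leq \frac{6}{k+1} \leq \frac{12}{\sqrt r}$. This completes the proof of Theorem~\ref{thm:uniform}.

\section{Conclusions}

No sector of fixed width can be made zero-free for all matroids, whatever weights are used. The problem left open is the rate of decay. The minimum of $\alpha(M)$ over matroids on $n$ elements is $\Omega(1/\sqrt n)$ and $O(1/\sqrt{\log n})$. Is it at least $1/\mathrm{polylog}(n)$? By Appendix~\ref{sec:sharp}, inequality \eqref{eq:maxcut} cannot rule this out. We also do not know whether complex weights can give an asymptotically wider sector than positive weights.

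\appendix

\section{Sharpness and limits of the connectivity inequality}
\label{sec:sharp}

\begin{proposition}
For every integer $k \geq 1$, equality can hold in \eqref{eq:maxcut} with $\alpha = 1/k$.
\end{proposition}

\begin{proof}
Let $g = z_1 \cdots z_k + z_{k+1} \cdots z_{2k}$. This polynomial is $\frac1k$-sector-stable, and $\max_A \lambda_\cB(A) = k$. Call the two sets in its support the blocks.

Define $H$ as follows. With probability $\frac{1}{2k}$, let $H$ be one of the two blocks, chosen uniformly. Otherwise, draw an integer $W \in \{0,\ldots,k\}$ from a distribution that is symmetric about $k/2$ and satisfies
$$ \E(2W-k)^2 = \frac{k^2}{2k-1}, $$
and take independent uniform subsets of size $W$ from the two blocks. Such a distribution exists because $1 \leq \frac{k^2}{2k-1} \leq k^2$.

Let $s_i = 1$ for $i \in H$ and $s_i=-1$ otherwise. Let $U$ and $U'$ be the sums of the $s_i$ over the two blocks. Then
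$$ \E U = \E U' = 0, \qquad \E U^2 = \E (U')^2 = \frac k2 + \frac k2 = k, \qquad \E[UU'] = -\frac k2 + \frac k2 = 0. $$
By symmetry within each block, $\E s_i = 0$ and $\E[s_is_j]=0$ for $i \neq j$. So $H$ is pairwise independent with density $1/2$. Finally, $\lambda_\cB(H) = |U-U'|/2$ has mean $1/2$, which equals the right-hand side of \eqref{eq:maxcut}.
\end{proof}

For matroids, on the other hand, \eqref{eq:maxcut} always holds when $\alpha$ is of order $1/\log n$. This follows from the covering lemma of \cite{CUV26}, which we state for the case that we need. Let $f$ be a symmetric submodular function on $[n]$ with $f(\emptyset)=0$, and suppose that every two elements are separated by one of the sets $S_1,\ldots,S_k$. Then $\max_A f(A) \leq \sum_i f(S_i)$.

\begin{proposition}
Let $\lambda$ be the connectivity function of a matroid on $n \geq 2$ elements, and let $H$ be pairwise independent with density $1/2$. Then
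$$ \E[\lambda(H)] \geq \frac{1}{2\lceil 2\log_2 n\rceil} \max_{A \subset [n]} \lambda(A). $$
\end{proposition}

\begin{proof}
Take $k = \lceil 2\log_2 n\rceil$ independent copies $H_1,\ldots,H_k$ of $H$. The probability that some pair of elements is separated by none of them is at most $\binom n2 2^{-k} < 1/2$. Whenever all pairs are separated, the covering lemma gives $\sum_i \lambda(H_i) \geq \max_A \lambda(A)$. Since $\lambda \geq 0$, taking expectations yields $k\,\E[\lambda(H)] \geq \frac12 \max_A \lambda(A)$.
\end{proof}

\end{document}
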